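# Deciding Weihrauch reducibility between ω-regular problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weihrauch reducibility is the standard way to compare problems whose instances and solutions are infinite words. We study it for problems specified by parity automata. The two maps that form a reduction have nested inputs, and we exploit this hierarchy with the tree-automata technique that decides hierarchical formulas of Quantified CTL with imperfect information. We show that Weihrauch reducibility between ω-regular problems is decidable, that it is 2EXPTIME-complete, and that it coincides with its continuous variant. Decidability extends to any given number of successive oracle calls. In strong Weihrauch reducibility the inputs are no longer nested. We prove that this notion is undecidable, and that its computable and continuous variants differ.

## 1 Introduction

Many mathematical tasks take an infinite object as input and cannot be carried out by any algorithm. Testing whether a sequence is identically zero is one example, and finding a colour that occurs infinitely often in a sequence is another. *Weihrauch reducibility* compares such tasks [3]. A problem $P$ reduces to a problem $Q$ if one computable map turns each instance $x$ of $P$ into an instance of $Q$, and a second one turns $x$, together with any solution of that instance, into a solution of $x$. Reductions and separations are usually found by hand, one pair of problems at a time. This is intricate even for products of pigeonhole principles [7].

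Many basic problems in this theory can be specified by finite automata on infinite words, and such specifications have a rich algorithmic theory. One can decide whether they can be met letter by letter [4], with bounded lookahead [12], or by a continuous function [11]. For deterministic parity automata the last question is EXPTIME-complete [13], and Filiot and Winter showed that it remains so for specifications with a partial domain [8]. One can also decide Wadge reducibility between ω-regular languages [24], in which the answer of the oracle is a single bit that must be returned unchanged.

It is therefore natural to look for an algorithm that decides Weihrauch reducibility. Pradic studied the inequalities between terms that hold for *all* problems [21]. For concrete problems, Pradic and Price recently asked whether equivalence is decidable in a class described by fixpoint expressions, whose instances are infinite trees [22]. To our knowledge decidability was also unknown for automata on words, although we know of no paper that poses this case separately. There are three difficulties. The first map must be chosen without knowing which solution the oracle will return. It may read and write at unrelated speeds. Finally, the second map has a domain that depends on the first and is in general not compact.

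The first difficulty is one of *imperfect information*. Synthesis under imperfect information is undecidable in general, but becomes decidable when the components are ordered by what they observe [18, 20, 15]. Berthon, Maubert and Murano turned this into a principle about quantifiers [2]. In their Quantified CTL with imperfect information, if inner quantifiers observe at least as much as outer ones, then the quantifiers can be eliminated from the inside out, by narrowing, nondeterminising and projecting tree automata.

**Our contribution.** We view the two maps of a reduction as such quantifiers. The outer one observes the instance, and the inner one observes both the instance and the oracle's solution. We deduce that Weihrauch reducibility between ω-regular problems is decidable. More generally, reducibility with $k$ successive oracle calls is in $(k+1)$-EXPTIME, which for $k=0$ is the bound of [8]. The proof also shows that a continuous reduction can always be replaced by a computable one. Pauly and Westrick remark that the two notions usually agree on concrete problems [17], and for ω-regular problems this becomes a theorem.

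We then show that Weihrauch reducibility is 2EXPTIME-hard, already for a fixed oracle problem. Thus one oracle call costs exactly one more exponential. We also show that the hierarchy is needed: *strong* Weihrauch reducibility, in which the second map does not see the instance, is undecidable.

The closest earlier work is by Winter and Zimmermann [25], who combine hierarchical games with delay games to decide whether a HyperLTL formula has computable Skolem functions. Their functions have compact domains and need only bounded lookahead. This does not suffice for Weihrauch reductions, even to the zero test (Example 5). To handle unbounded lookahead we summarise blocks of output by their effect on an automaton. This idea comes from [11, 13], and letting the player choose the blocks comes from [8]. Our theorem covers several of the degrees listed by Pradic and Price (Example 4). It does not answer their question in general, since their class includes problems on trees such as weak König's lemma.

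**Plan.** Section 2 fixes notation and defines reductions. Section 3 introduces regular problems and shows how to remove lookahead. Section 4 contains the undecidability result and the decision procedure, and Section 5 the lower bound. Section 6 lists some remaining questions.

## 2 Preliminaries

Alphabets are finite and nonempty, and positions in words start at $0$. We identify a tuple of infinite words with a word over the product alphabet. The symbol $\bot$ is always fresh.

Let $V\subseteq A^\omega$. A function $f:V\to B^\omega$ is *continuous* if, for every $x\in V$, each finite prefix of $f(x)$ is shared by the images of all $x'\in V$ that agree with $x$ on a long enough prefix. It is *computable* if some Turing machine, given any $x\in V$, writes $f(x)$ on a one-way output tape. Nothing is required outside $V$. Computable functions are continuous.

### 2.1 Word automata and trees

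A *deterministic parity automaton*, or DPA, is a complete deterministic automaton whose states have colours in $\mathbb N$. It accepts an infinite word if the largest colour seen infinitely often is even. Büchi automata are nondeterministic. We use two standard facts.

- A nondeterministic automaton that must satisfy both a parity condition and a Büchi condition has an equivalent Büchi automaton of polynomial size [9].
- A Büchi automaton with $N$ states has an equivalent DPA with $2^{O(N\log N)}$ states and $O(N)$ colours [19].

A *$\Lambda$-labelled $\Gamma$-tree* is a map $\lambda:\Gamma^*\to\Lambda$. It is *regular* if it is computed by a finite automaton with outputs on its states. For a *branch* $\gamma\in\Gamma^\omega$, we write $\lambda[\gamma]$ for the word whose letter at position $t$ is the label of the prefix of $\gamma$ of length $t$. The *lift* of $\lambda$ to $\Gamma\times D$ is the tree that gives each node the label of its projection on $\Gamma$.

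### 2.2 Problems and reductions

A *problem* is a relation $P\subseteq A^\omega\times B^\omega$. We let $P(x)=\{z\mid (x,z)\in P\}$ and $\operatorname{dom}P=\{x\mid P(x)\neq\emptyset\}$. Elements of $\operatorname{dom}P$ are *instances*, and elements of $P(x)$ are *solutions* of $x$.

**Definition 1.** Let $P\subseteq A^\omega\times B^\omega$ and $Q_i\subseteq C_i^\omega\times D_i^\omega$, for $1\le i\le k$, be problems. A *reduction* from $P$ to $(Q_1,\dots,Q_k)$ consists of functions $K_i:X_{i-1}\to\operatorname{dom}Q_i$ and $H:X_k\to B^\omega$, where
$$X_0=\operatorname{dom}P,\qquad X_i=\{(\xi,y)\mid \xi\in X_{i-1},\ y\in Q_i(K_i(\xi))\},$$
such that $H(x,y_1,\dots,y_k)\in P(x)$ on all of $X_k$. The reduction is *continuous* (resp. *computable*) if all these functions are.

The usual notions [3] correspond to $k=1$.

**Definition 2.** $P$ is *Weihrauch reducible* to $Q$, written $P\le_W Q$, if there is a computable reduction $(K,H)$ from $P$ to $Q$. It is *strongly Weihrauch reducible*, written $P\le_{sW}Q$, if moreover $H(x,y)$ is a computable function of $y$ alone. Replacing "computable" with "continuous" defines $\le^c_W$ and $\le^c_{sW}$.

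## 3 Regular problems

### 3.1 Definition and examples

**Definition 3.** A problem $P\subseteq A^\omega\times B^\omega$ is *regular* if it is recognised by a DPA over $A\times B$. In decision problems, it is given by such a DPA.

**Example 4.** The following problems are regular, where a finite answer $i$ is coded by $i^\omega$.

- The characteristic function of any ω-regular language. This includes the test for equality with $0^\omega$, called $\mathsf{LPO}$. It also includes the test for containing infinitely many $1$'s, which has the degree of $\mathsf{LPO}'$.
- Finite choice $\mathsf C_m$: given a word over $\{1,\dots,m,\bot\}$ that omits some number, find such a number.
- The pigeonhole principle $\mathsf{RT}^1_m$: given a word over $\{1,\dots,m\}$, find a letter that occurs infinitely often.
- Given a binary word with finitely many $1$'s, find a word $0^t1^\omega$ such that they all occur before position $t$. This problem has the degree of $\mathsf C_{\mathbb N}$, closed choice on the natural numbers.

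The problem of solving two regular problems in parallel is again regular.

The next example shows that we cannot restrict attention to total functions.

**Example 5.** Let $P$ map $0^\omega$ to the answer $0$, and map $0^t1\alpha$ to $1$ or $2$ according to the parity of $t$. Then $P\le_W\mathsf{LPO}$: if the oracle says that $x$ contains a $1$, search for it. However, in no reduction does $H$ extend to a total continuous function. If it did, the first letters of $H(x,0^\omega)$ and $H(x,1^\omega)$ would both be constant for $x$ near $0^\omega$. But $P$ takes three values in every neighbourhood of $0^\omega$.

### 3.2 Removing lookahead

We represent continuous functions by trees in two ways. The first lets the output fall behind the input.

**Lemma 6.** Let $V\subseteq\Gamma^\omega$ and let $f:V\to C^\omega$ be continuous. There is a $(C\cup\{\bot\})$-labelled $\Gamma$-tree $\lambda$ such that, for every $\gamma\in V$, erasing $\bot$ from $\lambda[\gamma]$ yields $f(\gamma)$.

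*Proof.* We define $\lambda(g)$ by induction on $|g|$. Let $m$ be the number of proper prefixes of $g$ whose label is not $\bot$. If $V\cap g\Gamma^\omega$ is nonempty and all its images under $f$ have the same letter at position $m$, let $\lambda(g)$ be this letter. Otherwise let $\lambda(g)=\bot$. Along a branch $\gamma\in V$ every letter produced is correct, and by continuity the next letter is always eventually produced. ∎

Lemma 6 cannot be used for $H$, because the automaton for $P$ must read instance and solution at the same speed. In its place we use a description of the solution that is allowed to arrive late.

Fix a DPA for $P$, with state set $S$, initial state $s_\iota$ and set of colours $M$. Let $E=(S\times M)\cup\{\bot\}$, and call the letters in $S\times M$ *announcements*.

**Definition 7.** Let $x\in A^\omega$, and let $e\in E^\omega$ contain infinitely many announcements $(s_0,m_0),(s_1,m_1),\dots$. Cut $x$ just after each position that carries an announcement, obtaining nonempty blocks $x=x^1x^2\cdots$. We say that $e$ is a *summary* for $x$ if:

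- $s_0=s_\iota$ and $\limsup_j m_j$ is even, and
- for each $j\ge1$ there is a word $z^j\in B^{|x^j|}$ such that the run from $s_{j-1}$ on $(x^j,z^j)$ ends in $s_j$, and $m_j$ is the largest colour of the states it enters.

We let $\widetilde P$ be the set of pairs $(x,e)$ such that $e$ is a summary for $x$.

The pair that describes block $x^j$ is announced only at the end of block $x^{j+1}$, and that block can be arbitrarily long.

**Lemma 8.**

1. $\widetilde P$ is recognised by a Büchi automaton of polynomial size.
2. There is a computable function $\operatorname{dec}:\widetilde P\to B^\omega$ with $\operatorname{dec}(x,e)\in P(x)$.
3. Let $\Gamma=A\times D$ and $V\subseteq\Gamma^\omega$. Let $h:V\to B^\omega$ be continuous, with $h(x,d)\in P(x)$ for all $(x,d)\in V$. Then there is an $E$-labelled $\Gamma$-tree $\lambda$ such that $(x,\lambda[\gamma])\in\widetilde P$ for all $\gamma=(x,d)\in V$.

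*Proof.* (1) The automaton guesses $z^1z^2\cdots$ letter by letter and simulates the DPA. It stores the largest colour in the current block and the pair that describes the previous block. At the first announcement it checks that $s_0=s_\iota$, and it compares each later announcement with the stored pair. It accepts if there are infinitely many announcements and the simulated run is accepting.

(2) When $(s_j,m_j)$ is announced, with $j\ge1$, output the lexicographically least suitable $z^j$. The runs on the blocks form a run from $s_\iota$, and its largest recurring colour is $\limsup_j m_j$.

(3) Label the root with $s_\iota$ and any colour. Let $g$ be another node. The labels of its proper prefixes cut the $A$-component of $g$ into blocks $x^1,\dots,x^j$, with $j\geq 1$, and a possibly empty remainder. Suppose that $V\cap g\Gamma^\omega$ is nonempty and that all its images under $h$ have the same prefix $z$ of length $|x^1\cdots x^j|$. Then run the DPA on $(x^1\cdots x^j,z)$, and label $g$ with the last state and the largest colour entered during $x^j$. Otherwise label $g$ with $\bot$.

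Let $\gamma=(x,d)\in V$. By continuity of $h$ at $\gamma$, every announcement in $\lambda[\gamma]$ is followed by another. These announcements describe the run on $(x,h(\gamma))$, which is accepting. Hence $\lambda[\gamma]$ is a summary for $x$. ∎

Lemmas 6 and 8 make no assumption on $V$. This matters because $V$ will depend on an unknown reduction, so it need be neither closed nor regular.

## 4 Deciding reducibility

### 4.1 Strong reducibility

In a strong reduction $K$ observes only $x$ and $H$ observes only $y$. We first show that these incomparable observations lead to undecidability.

**Theorem 9.** Both $\le_{sW}$ and $\le^c_{sW}$ are undecidable on regular problems, even when the left-hand problem is fixed. Moreover, the two relations differ on regular problems.

*Proof.* Let $G$ be an undirected graph without loops. We define a problem $P_G$ whose instances are the vertices of $G$. The solutions of $v$ are the pairs $(a,b)$ of non-adjacent, possibly equal, vertices with $v\in\{a,b\}$. Two vertices thus have a common solution if and only if they are not adjacent.

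Vertices will be finite words, or pairs of finite words, padded with $\#^\omega$. Since the end of a code can be detected, every function on vertices or on pairs of vertices is continuous, and computability has its ordinary meaning for finite objects. If the vertex set and the edge relation are ω-regular, then $P_G$ is regular.

Let $R$ be the path $0,1,2,\dots$, written in unary, with two extra vertices that form a triangle with $0$.

For a nondeterministic one-tape Turing machine $\mathcal M$, we define a graph $G$ by recording histories, as in [1]. Its vertices are the pairs $(c,w)$, where $c$ is a configuration without trailing blanks and $w$ is any finite word of transitions. It has an edge between $(c,w)$ and $(c',w\delta)$ when transition $\delta$ leads from $c$ to $c'$. This relation is ω-regular and has bounded degree. Since $c'$ and $\delta$ determine $c$, each vertex has at most one neighbour with a shorter history. So the graph is a forest, and the infinite simple paths from the vertex $v_0=(c_{\mathrm{init}},\epsilon)$ are the infinite computations of $\mathcal M$ on the empty tape. We complete $G$ with two extra vertices that form a triangle with $v_0$.

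Let $(K,H)$ be a strong reduction from $P_R$ to $P_G$. We show that $K$ is an injective graph homomorphism.

- If $K(i)$ and $K(j)$ are not adjacent, they have a common solution $y$. Then $H(y)$ solves both $i$ and $j$, so $i$ and $j$ are not adjacent.
- The pair $H(v,v)$ contains every element of $K^{-1}(v)$. So each vertex has at most two preimages, and $K$ has infinite image.
- Suppose that $K(i)=K(j)=v$ with $i\ne j$. Choose $l$ such that $K(l)$ is neither equal nor adjacent to $v$. The pair $H(v,K(l))$ then contains the three distinct vertices $i,j,l$, which is impossible.

Hence $K$ maps the triangle of $R$ onto the only triangle of $G$. As $0$ has degree three, $K(0)=v_0$. So $K(0),K(1),\dots$ is an infinite computation, and it is computable if $K$ is.

Conversely, an infinite computation gives an injective homomorphism $K:R\to G$. Let $H(a,b)=(K^{-1}(a),K^{-1}(b))$ if both $a$ and $b$ are in the image of $K$. If only one of them is, say $K(i)$, let $H(a,b)=(i,i)$. This is a continuous strong reduction. A vertex $(c,w)$ is in the image if and only if it equals $K(|w|)$, so the reduction is computable when the computation is.

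Thus $P_R\le^c_{sW}P_G$ if and only if $\mathcal M$ has an infinite computation, and $P_R\le_{sW}P_G$ if and only if it has a computable one. For deterministic $\mathcal M$, both conditions say that $\mathcal M$ does not halt.

To separate the two relations, take Kleene's infinite decidable binary tree without a computable branch. Let $\mathcal M$ guess bits one at a time and halt when the guessed word leaves this tree. ∎

### 4.2 Tree automata

An *alternating tree automaton*, or ATA, on $\Lambda$-labelled $\Gamma$-trees has finitely many coloured states, one of them initial. Its transition function maps a state and a label to a positive Boolean formula over pairs (direction, state). Acceptance is defined by the usual parity game [9]. The automaton is *nondeterministic*, or an NTA, if each formula is a disjunction of conjunctions that send exactly one state in each direction. We use four known constructions.

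**Theorem 10 (Projection [9]).** From an NTA on $(\Lambda\times\Lambda')$-labelled trees one can build in polynomial time an NTA, with the same states and colours, that accepts $\lambda$ if and only if the given one accepts $(\lambda,\lambda')$ for some $\lambda'$.

**Theorem 11 (Simulation [16]).** An ATA $\mathcal A$ on $\Gamma$-trees with $N$ states and $d$ colours has an equivalent NTA with $2^{(Nd)^{O(1)}}$ states and $(Nd)^{O(1)}$ colours. It can be built in time $|\mathcal A|^{O(1)}\,2^{(Nd|\Gamma|)^{O(1)}}$.

**Theorem 12 (Narrowing [14]).** From an ATA on $(\Gamma\times D)$-trees one can build in polynomial time an ATA on $\Gamma$-trees, with the same states and colours, that accepts $\lambda$ if and only if the given one accepts the lift of $\lambda$.

**Theorem 13 (Emptiness [23, 9]).** Emptiness of an NTA $\mathcal N$ with $d$ colours is decidable in time $|\mathcal N|^{O(d)}$. If $\mathcal N$ accepts some tree, one can construct a regular tree that it accepts.

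### 4.3 The decidable case: hierarchy on inputs

In Definition 1, each function receives all the inputs of the preceding ones. Our main result rests on this hierarchy.

**Theorem 14.** Given regular problems $P,Q_1,\dots,Q_k$, one can decide whether there is a continuous reduction from $P$ to $(Q_1,\dots,Q_k)$. For fixed $k$ this is in $(k+1)$-EXPTIME. If there is a continuous reduction, then there is a computable one, and it can be constructed.

We first restate the question in terms of trees (Lemma 16), and then eliminate the trees one at a time (Lemma 17). For $0\le i\le k$ let
$$\Gamma_i=A\times D_1\times\dots\times D_i .$$
Let $\Lambda_i=C_{i+1}\cup\{\bot\}$ for $i<k$, and let $\Lambda_k=E$. We write $\gamma{\downarrow}i$ for the projection of a branch $\gamma$ on $\Gamma_i$.

Consider trees $\lambda_i:\Gamma_i^*\to\Lambda_i$, for $0\le i\le k$, and a branch $\gamma=(x,d_1,\dots,d_k)\in\Gamma_k^\omega$. For $1\le i\le k$, keep only the positions at which $\lambda_{i-1}[\gamma{\downarrow}(i-1)]$ is not $\bot$. Let $u_i$ be what remains of this word, and let $y_i$ be what remains of $d_i$. Intuitively, the oracle supplies one letter of its solution whenever it receives one letter of its instance.

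We call $\gamma$ *$i$-valid* if $x\in\operatorname{dom}P$ and $(u_j,y_j)\in Q_j$ for all $1\le j\le i$. In particular these words must be infinite. This property depends only on $\gamma{\downarrow}i$ and $\lambda_0,\dots,\lambda_{i-1}$, so it defines a set $V_i\subseteq\Gamma_i^\omega$.

**Definition 15.** The tuple $(\lambda_0,\dots,\lambda_k)$ is *winning* if every branch $\gamma\in\Gamma_k^\omega$ satisfies the following:

- (a) for $1\le i\le k$, if $\gamma$ is $(i-1)$-valid then $u_i\in\operatorname{dom}Q_i$;
- (b) if $\gamma$ is $k$-valid then $(x,\lambda_k[\gamma])\in\widetilde P$.

**Lemma 16.** If there is a continuous reduction, then there is a winning tuple. From a winning tuple of regular trees one can construct a computable reduction.

*Proof.* Let $(K_1,\dots,K_k,H)$ be a continuous reduction. We define the trees in order. Once $\lambda_0,\dots,\lambda_{i-1}$ are defined, we maintain that $\xi_i:\gamma\mapsto(x,y_1,\dots,y_i)$ is a continuous map from $V_i$ to $X_i$. For $i=0$ it is the identity on $\operatorname{dom}P$.

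For $i<k$, obtain $\lambda_i$ by applying Lemma 6 to $K_{i+1}\circ\xi_i$. On $V_i$ we then have $u_{i+1}=K_{i+1}(\xi_i(\gamma))\in\operatorname{dom}Q_{i+1}$, which gives (a). On $V_{i+1}$ we also have $y_{i+1}\in Q_{i+1}(u_{i+1})$, so $\xi_{i+1}$ takes its values in $X_{i+1}$. It is continuous because each letter of $y_{i+1}$ is read from a finite prefix of the branch. Finally, obtain $\lambda_k$ by applying Lemma 8(3) to $H\circ\xi_k$. This gives (b).

Now let $(\lambda_0,\dots,\lambda_k)$ be winning and regular. We define by induction the functions $K_i$, together with computable maps $\beta_i:X_i\to V_i$ that preserve the component $x$. Let $\beta_0$ be the identity.

For $\xi\in X_{i-1}$, put $c=\lambda_{i-1}[\beta_{i-1}(\xi)]$, and let $K_i(\xi)$ be $c$ with $\bot$ erased. Condition (a), applied to any branch that projects to $\beta_{i-1}(\xi)$, shows that $K_i(\xi)$ is infinite and belongs to $\operatorname{dom}Q_i$.

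For $y\in Q_i(K_i(\xi))$, let $d$ carry the successive letters of $y$ at the positions where $c$ is not $\bot$, and a fixed letter elsewhere. Put $\beta_i(\xi,y)=(\beta_{i-1}(\xi),d)$. On this branch $u_i=K_i(\xi)$ and $y_i=y$, so it belongs to $V_i$.

For $\xi=(x,y_1,\dots,y_k)\in X_k$, let $H(\xi)=\operatorname{dec}(x,\lambda_k[\beta_k(\xi)])$. By (b) and Lemma 8(2), this is defined and belongs to $P(x)$. All these functions are computable. ∎

The existence of a winning tuple has the shape of a hierarchical formula in the sense of [2]: quantifiers with growing observations, followed by a condition on all branches. We carry out the elimination explicitly, since we need its complexity and its witnesses.

**Lemma 17.** For $0\le i\le k$ one can build an NTA $\mathcal N_i$ on $(\Lambda_0\times\dots\times\Lambda_i)$-labelled $\Gamma_i$-trees such that the following hold.

1. $\mathcal N_0$ is nonempty if and only if there is a winning tuple.
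2. In that case one can construct a winning tuple of regular trees.
3. For fixed $k$, the automaton $\mathcal N_0$ is built in $(k+1)$-fold exponential time and has $k$-fold exponentially many colours.

*Proof.* Conditions (a) and (b) define a language $W$ over $\Gamma_k\times\Lambda_0\times\dots\times\Lambda_k$, whose words consist of a branch and $k+1$ sequences of labels. It is a Boolean combination of the $2k+2$ conditions
$$x\in\operatorname{dom}P,\qquad u_i\in\operatorname{dom}Q_i,\qquad (u_i,y_i)\in Q_i,\qquad (x,e)\in\widetilde P,$$
where $e$ is the last sequence of labels.

Each condition has a Büchi automaton of polynomial size. For a domain, the automaton guesses a solution. For $Q_i$, it skips the positions labelled $\bot$ and checks that infinitely many positions remain. For $\widetilde P$ we use Lemma 8(1).

Determinise these automata, keep their sets of colours disjoint, and take their product. Membership in $W$ then depends only on which of polynomially many colours occur infinitely often. Adding a latest appearance record over these colours [9] gives a DPA for $W$ with exponentially many states and polynomially many colours.

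Let $\mathcal N_k$ run this DPA along every branch. For $i=k,\dots,1$, obtain $\mathcal N_{i-1}$ from $\mathcal N_i$ by projecting away $\Lambda_i$, narrowing to $\Gamma_{i-1}$, and applying Theorem 11. By Theorems 10–12,
$$\mathcal N_{i-1}\text{ accepts }\mu\quad\text{iff}\quad \mathcal N_i\text{ accepts }(\text{lift of }\mu,\ \lambda_i)\text{ for some }\lambda_i:\Gamma_i^*\to\Lambda_i. \tag{$*$}$$
Applying $(*)$ $k$ times shows that $\mathcal N_0$ accepts $\lambda_0$ if and only if there are $\lambda_1,\dots,\lambda_k$ such that $\mathcal N_k$ accepts the tuple of the lifts of $\lambda_0,\dots,\lambda_k$. This says exactly that $(\lambda_0,\dots,\lambda_k)$ is winning, which proves (1).

For (2), choose a regular tree accepted by $\mathcal N_0$. Suppose we have a regular tree $\mu$ accepted by $\mathcal N_{i-1}$. The trees $\lambda_i$ that satisfy the right-hand side of $(*)$ form a nonempty set. This set is recognised by the product of $\mathcal N_i$ with a finite automaton computing $\mu$. Theorem 13 provides a regular $\lambda_i$ in it, and we continue with the regular tree $(\text{lift of }\mu,\lambda_i)$.

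For (3), each of the $k$ uses of Theorem 11 adds one exponential to the bounds on states and on colours. For fixed $k$, all alphabets have polynomial size. ∎

*Proof of Theorem 14.* If there is a continuous reduction, then $\mathcal N_0$ is nonempty by Lemmas 16 and 17(1). If $\mathcal N_0$ is nonempty, Lemmas 17(2) and 16 produce a computable reduction, which is in particular continuous. It thus suffices to test $\mathcal N_0$ for emptiness. By Lemma 17(3) and Theorem 13, this takes $(k+1)$-fold exponential time. ∎

For $k=1$, the function $K$ built in Lemma 16 just runs the automaton for $\lambda_0$ and erases $\bot$. We obtain:

**Corollary 18.** On regular problems, $\le_W$ and $\le_W^c$ coincide and are decidable in 2EXPTIME. When $P\le_WQ$, the map $K$ can be computed by a deterministic one-way finite transducer.

## 5 A matching lower bound

**Theorem 19.** There is a regular problem $Q$ such that deciding $P\le_WQ$, given a regular problem $P$, is 2EXPTIME-hard. Hence Weihrauch reducibility between regular problems is 2EXPTIME-complete.

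We reduce from a tiling game in the style of [6]. It is given by a number $n\ge 1$ in unary, a finite set $T$ of tiles, relations $\mathrm{Hor},\mathrm{Ver}\subseteq T^2$, and subsets $T_{\mathrm{first}},T_{\mathrm{last}},T_0,T_1,T_2$ of $T$. In round $r=0,1,\dots$, Adam chooses a *mode* $o$, which is $2$ in round $0$ and is $0$ or $1$ afterwards. Eve then chooses a row $\rho_r:\{0,\dots,2^n-1\}\to T_o$. The row must start in $T_{\mathrm{first}}$, end in $T_{\mathrm{last}}$, and have consecutive tiles in $\mathrm{Hor}$. For $r>0$ it must also satisfy $(\rho_{r-1}(a),\rho_r(a))\in\mathrm{Ver}$ for all $a$. Eve wins if she can play forever.

Deciding whether Eve wins is 2EXPTIME-hard, because 2EXPTIME is alternating exponential space [5]. Take a halting alternating machine with binary branching and space bound $2^n$. Let its accepting configurations repeat forever, and give its rejecting ones no successor. In the usual encoding of steps by rows of tiles, let $T_2$ write the initial configuration. For $o\in\{0,1\}$, let $T_o$ allow transition number $o$ in universal states and both transitions in existential states. Then Eve wins if and only if the machine accepts.

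The idea is to make $H$ act as two provers whose statements are checked against each other, a method that goes back to [18]. By repeating a query for long enough, the instance forces both provers to name a tile. The oracle can later discard the statements of one prover, but not those of both.

### 5.1 The two problems

For $\alpha\in\{0,1\}^\omega$, let $\operatorname{inf}(\alpha)$ be $1$ if $\alpha$ contains infinitely many $1$'s, and $0$ otherwise.

**The problem $Q$.** A *reply* is an infinite word that carries a *channel* in $\{+,-\}$ in its first letter, a *mark* at no more than one position, and a *verdict* in $\{0,1\}$ at no more than one position. There are two kinds of instances.

- A *waiting* instance is a word in $\{0,1\}^*10^\omega$. Its solutions are the two replies, one per channel, that mark the position of the last $1$ and have no verdict.
- A *final* instance is a word $w\ell\alpha$ with $w\in\{0,1\}^*$, $\ell\in\{+,-\}$ and $\alpha\in\{0,1\}^\omega$. Its solutions are all replies with channel $\ell$ and verdict $\operatorname{inf}(\alpha)$. The verdict may be anywhere, and the mark may be anywhere or absent.

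This problem is regular and does not depend on the game.

**The instances of $P$.** An *address* is a word in $\{0,1\}^n$, read as a number. A *query* is the separator "?" followed by one or more addresses, called its *copies*. It is *honest* if all its copies are equal. A *history* is a finite sequence of mode letters and finite queries, which starts with mode $2$ and uses only modes $0$ and $1$ afterwards. Each mode letter opens a round, and the last round opened is *current*.

A *claim* is a triple $(r,a,t)$, meaning that $\rho_r(a)=t$. Let $r$ be the current round and $o$ its mode. A *conflict* is an ordered pair of claims of one of these forms:

1. $(r,a,t),(r,a,t')$ with $t\ne t'$;
2. $(r,a,t),(r,a,t)$, where $t\notin T_o$, or $a=0$ and $t\notin T_{\mathrm{first}}$, or $a=2^n-1$ and $t\notin T_{\mathrm{last}}$;
3. $(r,a,t),(r,a+1,t')$ with $(t,t')\notin\mathrm{Hor}$;
4. $(r-1,a,t),(r,a,t')$ with $r>0$ and $(t,t')\notin\mathrm{Ver}$.

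A *test* assigns a *ban* to each of two *sides*, left and right. The pair of bans is either (all, none), or (none, all), or a conflict. A test is written with $n+1$ fresh letters. The first gives its form and its tiles, and the others give its two addresses in parallel (arbitrary ones if there are no claims).

A *waiting* instance of $P$ is a history followed by an infinite query. A *final* instance is a history followed by a test and a word $\alpha\in\{0,1\}^\omega$.

**The solutions of $P$.** A *report* on an instance is an infinite word that carries:

- a side, in its first letter;
- at most one *mark*, placed on a separator and labelled with a tile;
- at most one *pointer*, placed on a bit of the marked query;
- at most one verdict.

A report solves a waiting instance if it marks the last separator. It solves a final instance if its verdict is $\operatorname{inf}(\alpha)$ and it *escapes* the ban on its side. An unmarked report escapes every ban. A marked report escapes "none" and does not escape "all". It escapes a claim $(r,a,t)$ in exactly the following cases:

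- the marked query is not in round $r$;
- the tile of the mark is not $t$;
- the bit under the pointer differs from the bit of the same index in $a$, or from the one in the next copy of the marked query.

A DPA for $P$ can be built in polynomial time. It checks the format with a counter modulo $n$, and it checks the conditions on a conflict while reading its two addresses in parallel. It stores the mode, the side, the tile of the mark, the number of rounds opened since the mark (up to $2$), the index and value of the bit under the pointer, the first letter of the test, the verdict and a few flags. These are a constant number of items, each with polynomially many values. A constant number of colours suffices to require that the necessary items appear and to check the verdict.

### 5.2 Correctness

**Lemma 20.** If Eve wins the game, then $P\le_W^cQ$.

*Proof.* Fix a winning strategy. The modes in an instance $x$ then determine legal rows $\rho_0,\rho_1,\dots$. In every conflict at least one claim about these rows is false. So every test has a *safe* side, whose ban is "none" or a false claim. Identify the channels $+$ and $-$ with the sides left and right.

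The map $K$ works letter by letter. It writes $1$ on separators and $0$ elsewhere, until it reaches the last letter of a test. There it writes a safe side, and afterwards it copies $\alpha$. It is continuous, and it preserves the kind of the instance.

Let $y\in Q(K(x))$. The report $H(x,y)$ takes the channel of $y$ as its side and copies the verdict of $y$, if any. If $y$ marks a separator of $x$, the report marks it with the tile $\rho_r(b)$, where $r$ is the round of that query and $b$ is its first copy. Otherwise the report has no mark. The pointer is placed as follows.

- If the marked query is dishonest, take its first two consecutive copies that differ. Point to the first bit of the earlier one on which they differ.
- If the marked query is honest and finite, then $x$ is final, since for waiting $x$ the reply $y$ marks the infinite query. If the ban on the report's side is a claim with address $a\ne b$, point to the first bit of the last copy that differs from $a$.
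- In all other cases there is no pointer.

The map $H$ is continuous on its domain. The tile is known once the first copy has been read. To decide whether a copy receives the pointer, it suffices to read the next copy. If there is no next copy, a test is certain to come, and it suffices to read that test.

For waiting $x$, the report marks the last separator. For final $x$, it has the correct verdict and a safe side. It remains to consider a marked report whose ban is a false claim $(r,a,t)$, where $r$ is the round of the marked query and $t=\rho_r(b)$. As the claim is false, $a\ne b$. So a pointer was placed by one of the first two rules, and the report escapes. ∎

**Lemma 21.** If $P\le_W^cQ$, then Eve wins the game.

*Proof.* Let $(K,H)$ be a continuous reduction. All queries in this proof are honest.

Let $w$ be a history, $a$ an address, $x=w\,?\,a^\omega$ and $y\in Q(K(x))$. The report $H(x,y)$ marks the last separator of $x$. By continuity there is an $N$ with the following property: whenever $H(x',y')$ is defined and $(x',y')$ agrees with $(x,y)$ on the first $N$ positions, it has the same side, mark and tile as $H(x,y)$. We say that a history $w\,?\,a^j$ of length at least $N$ *freezes* $y$.

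*Step 1: $K(w\,?\,a^\omega)$ is always a waiting instance.* Suppose that it is final, with channel $\ell$. By continuity of $K$, there is a history $w_0=w\,?\,a^j$ such that all instances extending $w_0$ are mapped to final instances with channel $\ell$. Fix two replies with channel $\ell$, one with each verdict. Each of these final instances is solved by one of the two.

For $i=1,2,3$, let $x_i=w_{i-1}\,?\,a^\omega$, choose among the two replies a solution $y_i$ of $K(x_i)$, and let $w_i$ be a prefix of $x_i$ that freezes it. There are $i<i'$ with $y_i=y_{i'}$. Then $H(x_{i'},y_{i'})$ marks the last separator of $x_i$. This is not the last separator of $x_{i'}$, a contradiction.

By Step 1, $K(w\,?\,a^\omega)$ has exactly two solutions, $y^+$ and $y^-$. To *ask* $a$ after $w$ means to extend $w$ to a history $w\,?\,a^j$ that freezes both. This gives one *answer* per channel. The answer consists of the side of the frozen report and the claim $(r,a,t)$, where $r$ is the current round and $t$ is the tile of the report. A test *bans* an answer if the ban on the answer's side is "all" or is the answer's claim.

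*Step 2: let $w$ be built by appending modes and asking addresses, and let $\tau$ be a test that may follow $w$. Then there is a channel none of whose answers is banned by $\tau$.*

Suppose first that $K(w\tau\alpha)$ is waiting for every $\alpha\in\{0,1\}^\omega$. There are only countably many waiting instances of $Q$, and their preimages under $\alpha\mapsto K(w\tau\alpha)$ are closed. By the Baire category theorem, this map is constant on some cylinder. Fix a solution $y$ of that constant value. On the cylinder, the verdict of $H(w\tau\alpha,y)$ equals $\operatorname{inf}(\alpha)$, and it is locally constant by continuity. This is impossible, because $\operatorname{inf}$ takes both values on every cylinder.

So some $K(w\tau\alpha)$ is final, say with channel $\ell$. Consider any query of $w$, with its frozen reply $y^\ell$ and its bound $N$. Adding the appropriate verdict to $y^\ell$ beyond position $N$ gives a solution $y'$ of $K(w\tau\alpha)$. The report $H(w\tau\alpha,y')$ has the frozen side, mark and tile, and it escapes the ban on its side. Since the query is honest, no pointer can help it escape its own claim. Hence this answer is not banned, which completes Step 2.

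*Step 3: Eve's strategy.* Eve maintains a history. When Adam chooses a mode, she appends it and asks each of the $2^n$ addresses once.

Apply Step 2 to the tests (all, none) and (none, all). It shows that all answers so far of one channel have side right, and that all answers so far of one channel have side left. These channels are distinct, since there is at least one query. So each query has exactly one left answer and one right answer. Step 2 now says that no conflict has a left answer as its first claim and a right answer as its second.

Eve plays the row given by the left answers of the current round. By conflicts of form 1, the right answers give the same row. By conflicts of forms 2, 3 and 4, this row is legal. She can therefore play forever. ∎

*Proof of Theorem 19.* By Lemmas 20 and 21, Eve wins if and only if $P\le^c_WQ$. By Corollary 18, this is equivalent to $P\le_WQ$, and the same corollary gives the upper bound. ∎

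## 6 Conclusion and future work

The maps in a Weihrauch reduction have nested inputs, and this allows them to be eliminated like hierarchical quantifiers. For ω-regular problems we obtained a decision procedure of optimal complexity, and we showed that every failure of reducibility is already a failure of continuous reducibility. Both decidability and this coincidence are lost for strong reducibility, where the inputs are not nested.

Several questions remain. We do not know whether the bound of Theorem 14 is tight for $k\ge2$. Our procedure also needs the number of oracle calls in advance, so it does not decide the generalised reducibility of Hirschfeldt and Jockusch [10]. Finally, the question of Pradic and Price [22] calls for a counterpart of Lemmas 6 and 8 for instances that are infinite trees.
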